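\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,bookmarks]{hyperref}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

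\title{Topology of plane curves with separated variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two complex polynomials $f$ and $g$ define a plane curve $f(x)=g(y)$. The
fundamental group of its complement is known when $f$ and $g$ share at most one
critical value, and in some further cases with real coefficients. We determine
the Alexander polynomial of every such curve. Up to a power of $t-1$ that counts
components, it is the polynomial of an evident torus link, with exactly three
families of exceptions.

The complement is a branched cover of the configuration space of two points in
the plane, and this turns the problem into one about middle convolution of local
systems. We also compute the fundamental group whenever the degrees of $f$ and
$g$ are coprime, and we exhibit an irreducible curve with separated variables
whose group is not a torus knot group.
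\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Curves with separated variables}
To a pair of nonconstant complex polynomials $f$ and $g$ one attaches an affine
plane curve and its complement,
\[ C(f,g)=\{(x,y)\in\C^2 \mid f(x)=g(y)\},\qquad U(f,g)=\C^2\setminus C(f,g). \]
Such a curve is said to have \emph{separated variables}, or to be of \emph{join
type}. These curves arise in several settings:
\begin{itemize}
\item Factorization problems and Diophantine equations \cite{DLS61,Fri73,BT00}.
\item Plane curves with nonabelian fundamental group, starting with Zariski's
sextic with six cusps on a conic, which can be written $(x^3-1)^2=(y^2-1)^3$
\cite{Zar29,Oka78}.
\item The torus link singularities $x^a=y^b$, and their nodal deformations
$T_a(x)=T_b(y)$ given by Chebyshev polynomials.
\end{itemize}
The basic topological problem is to find the group $\pi_1(U(f,g))$, and its
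Alexander polynomial, in terms of $f$ and $g$.

A singular point of $C(f,g)$ is a pair of critical points with the same critical
value. Oka \cite{Oka78} solved the problem in 1978 when $f$ and $g$ have at most
one critical value in common: the group is that of a curve $x^a=y^b$. Eyral and
Oka \cite{EO13,EO15} took up the case of several common critical values. They
extended Oka's theorem to polynomials with real roots that satisfy a
semi-genericity condition, and they treated all such real curves of degree seven.
In another direction, Cogolludo-Agust\'in and Elduque \cite{CE25} describe the
groups of unions of generic members of a pencil. For an arbitrary plane curve, the
Alexander polynomial can be expressed through the position of the singular points
\cite{Lib83,Art94}, but that expression has to be evaluated one curve at a time.

Here we determine the Alexander polynomial with no hypothesis on $f$ and $g$. The
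starting point is that $f\times g$ is a finite map from $U(f,g)$ onto the
configuration space $\Conf_2(\C)=\{(z,w)\mid z\neq w\}$. The twisted cohomology of
$U(f,g)$ therefore splits into pieces indexed by the irreducible parts of the
monodromy of $f$ and of $g$, and we decide which pieces are nonzero. For the
fundamental group itself our results are partial: we compute it under conditions
on the degrees.

\subsection{Running assumptions and notation}
The polynomials $f$ and $g$ have degrees $d\geq 1$ and $e\geq 1$. We write
$h=f(x)-g(y)$ and $U=U(f,g)$. The polynomial $h$ has finitely many critical
points, so it is reduced. A \emph{left factor} of $f$ is a polynomial $\phi$ with
$f=\phi\circ f_1$ for some polynomial $f_1$. A \emph{proper power} is an $m$-th
power with $m\geq2$.

Cohomology has complex coefficients. The group of $n$-th roots of unity is
$\mu_n$, and $\mu_n'=\mu_n\setminus\{1\}$. A local system ``on the line'' lives on
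the complement of a finite subset of $\C$, and we identify two of them if they
agree off a larger finite set. The \emph{Kummer system} $K_{\chi,p}$ is the rank
one local system on $\C\setminus\{p\}$ with monodromy $\chi\neq1$.

The \emph{Alexander polynomial} $\Delta_{f,g}(t)$ is the characteristic polynomial
of the deck transformation on $\Ho_1$ of the infinite cyclic cover of $U$ defined
by $h:U\to\C^\times$; see \cite{Lib82}.

\subsection{Monodromy}
The monodromy of $f$ is recorded by the local system $f_*\C=\C\oplus V_f$. We call
the irreducible summands of $V_f$ the \emph{constituents} of $f$. For example:
\begin{itemize}
\item The constituents of $x^d$ are the Kummer systems $K_{\chi,0}$ with
$\chi\in\mu_d'$.
\item If the monodromy group of $f$ is doubly transitive, then $V_f$ is its only
constituent.
\end{itemize}
Every constituent is built from little more than these two examples. We deduce
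this from the structure theory of Schur rings and Ritt's second theorem
(Theorem \ref{thm:structure}):

\begin{introthm}[\textbf{Structure of constituents}]
Every constituent of $f$ has the form $\phi_*E$ for a left factor $\phi$ of $f$.
Here $E$ is a Kummer system, a dihedral system of rank two, the system $V_u$ of a
polynomial $u$ with doubly transitive monodromy, or the tensor product of such a
$V_u$ with a Kummer system.
\end{introthm}

Katz's middle convolution $\MC_\zeta$ multiplies the nontrivial local eigenvalues
of a local system by $\zeta$. In \S\ref{sec:local} we show that, for a
constituent, the sum of these eigenvalues is a negative integer at every singular
point but at most one. So convolution can rarely take one constituent to another
(Theorem \ref{thm:pairs}):

\begin{introthm}[\textbf{Convolution pairs}]
Let $V$ and $W$ be constituents of polynomials, with $V\cong\MC_\zeta(W)$ for a
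root of unity $\zeta\neq1$. Then either both are Kummer systems, or the pair is on
an explicit list with one entry in each of the ranks $2$, $3$ and $4$. In ranks
$3$ and $4$, the order of $\zeta$ is $6$.
\end{introthm}

\subsection{Topology}
In \S\ref{sec:cohomology} we show that the multiplicity of $\zeta\neq1$ as a root
of $\Delta_{f,g}$ is the number of these pairs among the constituents of $f$ and
$g$.

To state the outcome, define the \emph{exponents} $(a,b)$ of the pair $(f,g)$ as
follows. There is at most one $\alpha\in\C$ for which $f-\alpha$ and $g-\alpha$
are both proper powers. If there is one, let $a$ and $b$ be the largest integers
such that $f-\alpha$ is an $a$-th power and $g-\alpha$ is a $b$-th power.
Otherwise let $a=b=1$. Put
\[ D_{a,b}(t)=\prod_{\xi\in\mu_a',\ \eta\in\mu_b',\ \xi\eta\neq1}(t-\xi\eta). \]
This is the Alexander polynomial of the curve $x^a=y^b$ with its factors $t-1$
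removed. Finally, let $R(X)=4X^3-3X^4$. Our main result is the following.

\begin{introthm}[\textbf{Alexander polynomial}]\label{thm:alexander}
Let $C(f,g)$ have $r$ irreducible components, and write
$\Delta_{f,g}(t)=(t-1)^{r-1}D(t)$. Then $D=D_{a,b}$, except in the following three
cases. In each of them $P$ and $Q$ are nonconstant polynomials, and we allow $f$
and $g$ to be exchanged and to be composed on the left with a common linear
polynomial.
\begin{enumerate}
\item \textup{(Conic)} $f=1-(1-P^m)^2$ and $g=(1-Q^m)^2$ with $m\geq3$. Then
$D=D_{2,m}$ for the largest such $m$.
\item \textup{(Cubic)} $f=\frac14P^6(P^6-3)^2$ and $g=(1+Q^3)^3$. Then
$D=(t^2-t+1)^2$.
\item \textup{(Quartic)} $f=1-R(\theta+P^6)$ and $g=R(\theta+Q^6)$, where
$3\theta^2+2\theta+1=0$. Then $D=t^2-t+1$.
\end{enumerate}
\end{introthm}

For instance, $D=1$ whenever $f$ is indecomposable and has at least two critical
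values, whatever $g$ may be. We do not discuss the number $r$, which is the
subject of the factorization problem of \cite{DLS61}.

In \S\ref{sec:group} we turn to the fundamental group. The first part of the next
theorem extends Oka's formula to all pairs of coprime degrees.

\begin{introthm}[\textbf{Fundamental group}]\label{thm:group}
\
\begin{enumerate}
\item If $d$ and $e$ are coprime, then
$\pi_1(U)\cong\langle s,t\mid s^a=t^b\rangle$.
\item If $f$ is indecomposable with at least two critical values, and $d$ does not
divide $e$, then $\pi_1(U)\cong\Z$.
\end{enumerate}
\end{introthm}

Oka's formula does not extend to all irreducible curves, and no formula in terms
of ramification indices can replace it.

\begin{introcor}[\textbf{Exceptional curves}]\label{cor:examples}
\
\begin{enumerate}
\item The curve $x^6(x^6-3)^2=4(1+y^3)^3$ is irreducible, and its group is neither
cyclic nor a torus knot group.
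\item The curves $R(\theta+x^6)+R(\theta+y^6)=1$ and
$R(\theta+x^6)+R(\bar\theta+y^6)=1$ are irreducible of degree $24$ and have the
same singularities. Their Alexander polynomials are $t^2-t+1$ and $1$, so they
form a Zariski pair.
\end{enumerate}
\end{introcor}

\section{The local systems of a polynomial}\label{sec:monodromy}

We first recall the dictionary between polynomials and permutation groups. Let
$\Sigma\subset\C$ be a finite set containing the critical values of $f$, and put
$\Omega=\C\setminus\Sigma$ and $\pi=\pi_1(\Omega)$. The group $\pi$ is generated
by counterclockwise loops $\sigma_\alpha$ around the points $\alpha\in\Sigma$,
whose product in a suitable order is a large circle $c$. It acts on a fiber of $f$
through the \textbf{monodromy group} $G$. The element $c$ acts as a $d$-cycle, and
we use it to identify the fiber with $\Z/d$.

A block system of $G$ is an intermediate covering. Such a covering has genus zero
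and is totally ramified at infinity, so it is given by a left factor of $f$. The
blocks are the cosets of a subgroup of $\Z/d$. Hence $f$ has at most one left
factor of each degree, up to a linear change of its variable.

\subsection{Introducing the local systems}\label{sec:constituents}

The local system $f_*\C$ on $\Omega$ is the permutation representation of $G$. It
is multiplicity free, because $c$ has distinct eigenvalues.

\begin{definition}[\textbf{Constituents}]
A \textbf{constituent} of $f$ is a nontrivial irreducible summand of $f_*\C$. For
a local system $V$ on the line with finite monodromy, $\Lambda_\alpha(V)$ is the
multiset of eigenvalues of $\sigma_\alpha$ on $V$ other than $1$. The point
$\alpha\in\C$ is \textbf{singular} for $V$ if $\Lambda_\alpha(V)$ is nonempty.
\end{definition}

We write $\overline V$ for the direct image of $V$ under the inclusion
$\Omega\hookrightarrow\C$. As a sheaf on all of $\C$, we have
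$f_*\C=\C\oplus\bigoplus_V\overline V$, where $V$ runs over the constituents.

\begin{lemma}\label{lem:basic}
\
\begin{enumerate}
\item\label{it:unique} There is at most one $\alpha$ for which $f-\alpha$ is a
proper power.
\item\label{it:rank} Every constituent $V$ satisfies
$\rk V=\sum_\alpha|\Lambda_\alpha(V)|$.
\item\label{it:kummer} The constituents of rank one are the systems
$K_{\chi,\alpha}$ for which $f-\alpha$ is an $m$-th power, where $m$ is the order
of $\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f-\alpha$ is a proper power, its roots account for at least $d/2$ of the $d-1$
zeros of $f'$. This proves \eqref{it:unique}.

The cohomology of $f_*\C$ is that of the affine line, and the constant summand
accounts for all of it. So the Euler characteristic of $\overline V$, which is
$\rk V-\sum_\alpha|\Lambda_\alpha(V)|$, vanishes. This proves \eqref{it:rank}.

By \eqref{it:rank}, a constituent of rank one has exactly one singular point, so
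it is a Kummer system. The system $K_{\chi,\alpha}$ is a summand of $f_*\C$ if and
only if $f^*K_{\chi,\alpha}$ is trivial, that is, if and only if $m$ divides the
multiplicity of every root of $f-\alpha$.
\end{proof}

Let $a(f)$ be the largest integer $a$ such that some $f-\alpha$ is an $a$-th
power. By \eqref{it:unique}, if $P$ is nonconstant, $m\geq2$ and $\lambda\neq0$,
then $P^m-\lambda$ is not a proper power. We use this repeatedly in the examples
below.

\subsection{Examples}\label{sec:examples}

Three pairs of polynomials $(\phi,\psi)$ recur throughout the paper. In each
example $P$ and $Q$ are nonconstant.

\begin{example}[\textbf{Conic pairs}]\label{ex:conic}
Let $\phi(X)=1-(1-X)^2$ and $\psi(Y)=(1-Y)^2$, and take $f=\phi(P^m)$ and
$g=\psi(Q^m)$ with $m\geq3$. Then $f-1$ and $g$ are squares, and $a(f)=a(g)=2$.
The squares occur at different values, so the exponents of the pair are $(1,1)$.
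\end{example}

\begin{example}[\textbf{Cubic pairs}]\label{ex:cubic}
Let $\phi(X)=\frac14X(X-3)^2$ and $\psi(Y)=(1+Y)^3$. The critical values of $\phi$
are $0$ and $1$. Take $f=\phi(P^6)$ and $g=\psi(Q^3)$. Then $f$ is a square and
$g$ is a cube, with $a(f)=2$ and $a(g)=3$. The exponents of the pair are $(2,3)$.
\end{example}

\begin{example}[\textbf{Quartic pairs}]\label{ex:quartic}
Let $\phi=1-R$ and $\psi=R$. We have
\[ R(X)=X^3(4-3X),\qquad 1-R(X)=(1-X)^2(1+2X+3X^2). \]
Let $\theta$ and $\theta'$ be roots of $1+2X+3X^2$, possibly equal, and take
$f=\phi(\theta+P^6)$ and $g=\psi(\theta'+Q^6)$. For every $\alpha$, the polynomial
$\phi-\alpha$ has a simple root $p\neq\theta$, and $\theta+P^6-p$ is not a proper
power. Hence $a(f)=1$, and likewise $a(g)=1$.
\end{example}

The pair $(a(f),a(g))$ thus distinguishes the three families from each other. It
also distinguishes a cubic pair from a cubic pair with $f$ and $g$ exchanged.

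\subsection{Structure of constituents}\label{sec:structure}

Pakovich and Muzychuk \cite{PM09} used Schur rings to describe the irreducible
summands of the permutation representation of a polynomial over $\mathbb{Q}$. We
need a description over $\C$ that is explicit enough to compute local eigenvalues.

\begin{theorem}[\textbf{Structure of constituents}]\label{thm:structure}
Let $V$ be a constituent of $f$. There is a decomposition $f=\phi\circ f_1$ and a
constituent $E$ of $f_1$ such that $V\cong\phi_*E$, where $E$ is of one of the
following types.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $E=K_{\chi,p}$.
\item $E$ has rank two and exactly two singular points, and $\Lambda_\alpha(E)=\{-1\}$
at each of them.
\item $E=V_u$, where $u$ is a polynomial of degree at least $4$ with doubly
transitive monodromy group.
\item $E=K_{\chi,p}\otimes V_u$, where $u$ is as in \textup{(c)} and
$u=p+x^\rho w(x)^m$. Here $\chi\in\mu_m'$, $\gcd(\rho,m)=1$, and $w$ is
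nonconstant with $w(0)\neq0$.
\end{enumerate}
\end{theorem}

In types (a) and (d) we call $p$ the \textbf{marked point} and $\phi(p)$ the
\textbf{marked value} of $V$. These depend on the decomposition, and we fix one
for each constituent.

The proof uses two published results. For the first, let $G$ be a permutation
group on a finite cyclic group $Z$ that contains the translations. The orbits of
the stabilizer of $0$ are the \emph{basic sets} of a Schur ring over $Z$. A
subgroup of $Z$ is a union of basic sets exactly when its cosets are blocks of
$G$. By work of Leung and Man \cite{LM96,LM98}, in the form given by Evdokimov and
Ponomarenko \cite{EP03}, a Schur ring over a cyclic group is either a proper
generalized wreath product, or the tensor product of a normal Schur ring with
Schur rings of rank two. For $G$, this says that one of the following holds.
\begin{enumerate}[label=(\roman*)]
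\item There are subgroups $0\neq L\leq M\neq Z$, both unions of basic sets, such
that every basic set outside $M$ is a union of cosets of $L$.
\item $Z=Z_0\times\cdots\times Z_k$, the group $G$ acts coordinatewise, and the
basic sets are the products of basic sets of the factors. The group induced on
$Z_0$ normalizes the translations, and the group induced on each other $Z_i$ is
doubly transitive.
\end{enumerate}

The second is Ritt's second theorem \cite{Rit22}; see also \cite{ZM08}. Suppose
that $u$ and $v$ have coprime degrees greater than $1$, and that both are left
factors of one polynomial of degree $\deg u\cdot\deg v$. Then, after a common
linear change of the target and linear changes of the two variables, $\{u,v\}$ is
a pair of Chebyshev polynomials or a pair $\{x^m,\,x^\rho w(x)^m\}$.

\begin{proof}[Proof of Theorem \ref{thm:structure}]
We use induction on $d$, with $Z=\Z/d$. An endomorphism of $\C^Z$ commutes with
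$G$ exactly when it is convolution with a function that is constant on basic sets.
These functions form a commutative algebra, and the irreducible summands of $\C^Z$
are the images of its minimal idempotents. Let $\varepsilon$ be the idempotent of
$V$.

Suppose that (i) holds, and let $\varepsilon_L$ be averaging over $L$. If
$\varepsilon_L\varepsilon=\varepsilon$, then $V$ is a constituent of a left factor
of smaller degree, and we are done by induction. Otherwise
$\varepsilon_L\varepsilon=0$. Outside $M$ the function $\varepsilon$ is invariant
under $L$, so there it agrees with $\varepsilon_L\varepsilon=0$. Thus
$\varepsilon$ is supported on $M$, and $V$ is the direct sum of its intersections
with the spaces of functions on the cosets of $M$. In other words $V=\phi_*E$,
where $f=\phi\circ f_1$ corresponds to $M$ and $E$ is a summand of $f_{1*}\C$. The
system $E$ is irreducible because $V$ is, and it is nontrivial because
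$\varepsilon_L$ annihilates it. We finish by applying the induction hypothesis to
$f_1$.

Suppose now that (ii) holds. Every permutation of a cyclic group of order at most
$3$ normalizes the translations, so we may absorb such factors into $Z_0$. Each
$Z_i$ gives a left factor $u_i$ of $f$, and these have pairwise coprime degrees.
The algebra of basic sets is a tensor product, so
$V=V_0\otimes\cdots\otimes V_k$, where $V_i$ is trivial or a constituent of $u_i$.

For $i\geq1$, the monodromy of $u_i$ is doubly transitive of degree at least $4$,
so it is neither cyclic nor dihedral. Hence $u_i$ is not linearly related to a
power $x^m$ or to a Chebyshev polynomial. By Ritt's theorem, $k\leq1$. Moreover,
if $k=1$ and $m=|Z_0|>1$, then in suitable variables $u_0=p+x^m$ and
$u_1=p+x^\rho w(x)^m$. We may assume $w(0)\neq0$. The polynomial $w$ is
nonconstant, and $\gcd(\rho,m)=1$ because the degrees are coprime. So if $V_1$ is
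present and nontrivial, $V$ is of type (c) or (d).

It remains to treat $V=V_0$. Here $\langle c\rangle$ is normal in the monodromy
group, with abelian quotient. So $\pi$ permutes the eigenlines of $c$ in $V$
through a transitive abelian group $A$, which acts regularly. If $\sigma_\alpha$
has order $o_\alpha$ in $A$, then
$|\Lambda_\alpha(V)|\geq(1-1/o_\alpha)\rk V$. Lemma \ref{lem:basic}\eqref{it:rank}
gives $\sum_\alpha(1-1/o_\alpha)\leq1$.

If $A$ is trivial, then $V$ has rank one and is of type (a). Otherwise at least
two of the $\sigma_\alpha$ are nontrivial in $A$, since their product $c$ is
trivial there. Then exactly two are nontrivial, both have order $2$, and all the
inequalities are equalities. These two elements coincide in $A$ and generate it,
so $\rk V=2$. Each has trace zero on $V$ and fixes a line, and $V$ has no other
singular point. This is type (b).
\end{proof}

\subsection{Local monodromy}\label{sec:local}

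We measure the local monodromy of a local system by the number
\[ s_\alpha(V):=-\sum_{\lambda\in\Lambda_\alpha(V)}\lambda
=\dim V^{\sigma_\alpha}-\tr(\sigma_\alpha\mid V). \]
For example, $\Lambda_\alpha(V_u)$ is the disjoint union of the sets $\mu_k'$,
where $k$ runs over the multiplicities of the roots of $u-\alpha$. So
$s_\alpha(V_u)$ is the number of critical points of $u$ over $\alpha$.

\begin{lemma}[\textbf{Local traces}]\label{lem:traces}
Let $V=\phi_*E$ be as in Theorem \ref{thm:structure}. Then
\[ s_\alpha(V)=\sum_{\phi(q)=\alpha}\epsilon_q,\qquad\text{where}\qquad
\epsilon_q=\begin{cases}s_q(E)&\text{if }\phi'(q)\neq0,\\
\dim E^{\sigma_q}&\text{if }\phi'(q)=0.\end{cases} \]
Moreover:
\begin{enumerate}
\item If $q$ is not the marked point, then $\epsilon_q$ is a nonnegative integer.
It is zero only if $q$ is neither critical for $\phi$ nor singular for $E$.
\item Let $p$ be the marked point. If $\epsilon_p$ is not a nonnegative integer,
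then $\phi'(p)\neq0$. In that case $\epsilon_p=-\chi$ in type \textup{(a)}, and
$\epsilon_p=n_0+\chi$ in type \textup{(d)}, where $n_0\geq1$ is the number of
distinct roots of $w$.
\end{enumerate}
In particular, $s_\alpha(V)$ is a positive integer at every singular point other
than the marked value.
\end{lemma}

\begin{proof}
Near $\alpha$, the system $V$ is the direct sum, over the points $q$ above
$\alpha$, of representations induced from $E$. Induction preserves the dimension
of the invariants. At a critical point, $\sigma_\alpha$ permutes the sheets
without fixing any, so its trace is zero. This gives the formula.

Part (1) is clear in types (a) and (b). In types (c) and (d), the system $E$
agrees with $V_u$ near $q$. Then $s_q(E)$ counts the critical points of $u$ over
$q$. Also $\dim E^{\sigma_q}=|u^{-1}(q)|-1$, which is positive because the
monodromy of $u$ is not cyclic.

For (2), only type (d) with $\phi'(p)\neq0$ needs an argument. The dimension of
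$E^{\sigma_p}$ is the multiplicity of the eigenvalue $\chi^{-1}$ on $V_u$. This is
the number of roots of $u-p$ whose multiplicity is divisible by the order of
$\chi$, namely $n_0$. The trace of $\sigma_p$ on $V_u$ is one less than the number
of simple roots of $u-p$. So its trace on $E$ is $0$ if $\rho=1$, and $-\chi$ if
$\rho>1$.
\end{proof}

\subsection{Middle convolution}\label{sec:convolution}

Let $W$ be a nontrivial irreducible local system on $\Omega$, and let
$\zeta\neq1$. The \textbf{middle convolution} $\MC_\zeta(W)$ is the local system
on $\Omega$ with fibers
\[ \MC_\zeta(W)_z=\Ho^1\bigl(\PP^1,j_*(W\otimes K_{\zeta,z})\bigr), \]
where $j$ is the inclusion of $\Omega\setminus\{z\}$ in $\PP^1$. It does not
change when $\Sigma$ is enlarged. We use the following properties, due to Katz
\cite[Chapters 2 and 3]{Kat96}; see \cite{DR00} for a treatment by linear algebra.
\begin{itemize}
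\item $\MC_\zeta(K_{\eta,\alpha})$ is $K_{\zeta\eta,\alpha}$ if
$\eta\neq\zeta^{-1}$, and is zero if $\eta=\zeta^{-1}$.
\item If $W$ is not of the form $K_{\zeta^{-1},\alpha}$, then $V=\MC_\zeta(W)$ is
irreducible. For each $\alpha\in\C$, the action of $\sigma_\alpha$ on
$V/V^{\sigma_\alpha}$ is conjugate to $\zeta$ times its action on
$W/W^{\sigma_\alpha}$.
\end{itemize}
So if $V\cong\MC_\zeta(W)$ and both systems have finite monodromy, then
\begin{equation}\label{eq:shift}
\Lambda_\alpha(V)=\zeta\,\Lambda_\alpha(W)\quad\text{and}\quad
s_\alpha(V)=\zeta\,s_\alpha(W)\qquad\text{for all }\alpha\in\C.
\end{equation}

\begin{theorem}[\textbf{Convolution pairs}]\label{thm:pairs}
Let $V$ and $W$ be constituents of $f$ and $g$ that satisfy \eqref{eq:shift} for a
root of unity $\zeta\neq1$. Then $\rk V=\rk W$. Suppose that this rank is at least
$2$. Then
\[ V=\phi_*K_{\chi,p}\qquad\text{and}\qquad W=\psi_*K_{\chi',p'}, \]
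where $f=\phi\circ f_1$ and $g=\psi\circ g_1$, and the two Kummer systems are
constituents of $f_1$ and $g_1$. Up to linear changes of coordinates and the
exchange of $(V,W,\zeta)$ with $(W,V,\zeta^{-1})$, the data are as follows.
\[
\begin{array}{c|cc|cc|cc|c}
\text{rank}&\phi&\psi&p&p'&\chi&\chi'&\zeta\\ \hline
2&1-(1-X)^2&(1-Y)^2&0&0&-\zeta&-\zeta^{-1}&\zeta\neq\pm1\\
3&\frac14X(X-3)^2&(1+Y)^3&0&0&\zeta^{-1}&\zeta^2&\text{order }6\\
4&1-R(X)&R(Y)&\theta&\theta'&\zeta^{-1}&\zeta&\text{order }6
\end{array}
\]
In particular, $(f,g)$ is then a conic, cubic or quartic pair as in
\S\ref{sec:examples}.
\end{theorem}

We show in \S\ref{sec:alexander} that all three rows occur, and that in the last
one $V\cong\MC_\zeta(W)$ forces $\theta=\theta'$.

The idea of the proof is that two positive integers cannot differ by the factor
$\zeta$. So only the two marked values can be singular, and at each of them
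\eqref{eq:shift} describes a triangle with a side of length one.

\begin{proof}
The ranks agree by Lemma \ref{lem:basic}\eqref{it:rank}, and $V$ and $W$ have the
same singular points. Assume that the rank is at least $2$. Write $V=\phi_*E$ and
$W=\psi_*E'$ as in Theorem \ref{thm:structure}. The hypothesis is symmetric, so
each conclusion about $(V,\zeta)$ has a counterpart for $(W,\zeta^{-1})$.

\emph{Step 1: the singular points.} An irreducible system of rank at least $2$ has
at least two singular points. By Lemma \ref{lem:traces} and \eqref{eq:shift}, each
singular point is the marked value of $V$ or of $W$. Hence both marked values
exist, they are distinct, and they are the only singular points. Normalize the
marked value of $V$ to be $0$ and that of $W$ to be $1$. Both $E$ and $E'$ are of
type (a) or (d).

\emph{Step 2: the trace at $0$.} The number $n'=s_0(W)$ is a positive integer, so
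$s_0(V)=\zeta n'$ is not a nonnegative integer. By Lemma \ref{lem:traces}, the
marked point $p$ is not critical for $\phi$. Furthermore, for some integer $n$,
\[ \zeta n'=n-\chi\ \text{ with }n\geq0\text{ in type (a)},\qquad
\zeta n'=n+\chi\ \text{ with }n\geq n_0\geq1\text{ in type (d)}. \]
In both cases
\[ 1=|\zeta n'-n|^2=(n'-n)^2+nn'\,|1-\zeta|^2. \]
If $n\neq n'$, this forces $(n,n')=(0,1)$. If $n=n'$, then the algebraic integer
$|1-\zeta|^2$ equals $1/n^2$, so $n=n'=1$ and $\zeta$ has order $6$. In every case
$s_0(W)=1$, and by symmetry $s_1(V)=1$.

In type (d) we learn more: $n_0=1$, and $\chi=\zeta-1$ has order $3$. So $u-p$ has
exactly two distinct roots, and the multiplicity $\nu$ of the nonzero root is
divisible by $3$. The derivative $u'$ has just one further zero. Every other fiber
of $u$ therefore has at least $\deg u-1\geq3$ points, so $\epsilon_q\geq2$ at each
critical point $q$ of $\phi$.

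\emph{Step 3: the eigenvalues at the other value.} Since $s_1(V)=1$, exactly one
point $q$ over $1$ has $\epsilon_q\neq0$, and there $\epsilon_q=1$. In type (a),
$q$ is the only critical point of $\phi$ over $1$. In type (d), Step 2 shows that
$q$ is not critical for $\phi$, and $u$ has exactly one critical point over $q$.
In both cases $\Lambda_1(V)=\mu_k'$ for some $k\geq2$. By symmetry
$\Lambda_0(W)=\mu_l'$ for some $l\geq2$, and so
\[ \Lambda_0(V)=\zeta\mu_l'. \]

This set does not contain $1$, so $\zeta\notin\mu_l$. It follows that
$\Lambda_0(V)$ contains no set $\mu_\nu'$ with $\nu\geq3$. Indeed, if $\xi$
generates $\mu_\nu$ and both $\xi$ and $\xi^2$ lie in $\zeta\mu_l$, then
$\xi\in\mu_l$ and hence $\zeta\in\mu_l$.

\emph{Step 4: the list.} In type (d), the eigenvalues of $\sigma_0$ on $V$ include
$\chi\mu_\nu=\mu_\nu$ with $\nu\geq3$. This contradicts Step 3. So $E$ is of type
(a), and $n$ is the number of critical points of $\phi$ over $0$. There are two
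possibilities.
\begin{itemize}
\item If $n=0$, then $\Lambda_0(V)=\{\chi\}$. So $l=2$ and $\chi=-\zeta$.
\item If $n=1$, then by Step 3 the critical point is a double root of $\phi$, and
$\Lambda_0(V)=\{\chi,-1\}$. So $l=3$, the order of $\zeta$ is $6$, and
$\chi=1-\zeta=\zeta^{-1}$.
\end{itemize}
By symmetry, either $k=2$ and $\chi'=-\zeta^{-1}$, or $k=3$, the order of $\zeta$
is $6$, and $\chi'=\zeta$.

Every critical value of $\phi$ is singular for $V$. So the critical points of
$\phi$ are one root of $\phi-1$ of multiplicity $k$ and $l-2$ double roots of
$\phi$, while $p$ is a simple root of $\phi$. In particular $\deg\phi=k+l-2$. The
same holds for $\psi$, with $(0,k)$ and $(1,l)$ exchanged. These conditions
determine $\phi$ and $\psi$ up to linear changes of their variables. The cases
$(k,l)=(2,2)$, $(2,3)$, $(3,3)$ give the three rows of the table, and $(3,2)$ is
obtained from $(2,3)$ by the exchange.

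Finally, Lemma \ref{lem:basic}\eqref{it:kummer} shows that $f_1-p$ and $g_1-p'$
are powers of the orders of $\chi$ and $\chi'$. In the first row this order is at
least $3$, because $\chi\neq1$ and $\zeta\neq1$.
\end{proof}

The two choices of marked point in the last row give different local systems.

\begin{lemma}\label{lem:distinct}
Let $\phi=1-R$ and $\chi^2\neq1$. Then
$\phi_*K_{\chi,\theta}\not\cong\phi_*K_{\chi,\bar\theta}$.
\end{lemma}

\begin{proof}
Take the base point near $0$. The fiber of either system is a direct sum of four
lines, which $\pi$ permutes as it permutes the fiber of $\phi$. The image of
$\sigma_0^2-1$ is the line belonging to the point near the marked point. So an
isomorphism would show that the points of the fiber near $\theta$ and near
$\bar\theta$ have the same stabilizer in $\pi$. Then $\phi$ would have a
nontrivial deck transformation. But a deck transformation is an affine map that
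fixes the critical points $0$ and $1$, so it is the identity.
\end{proof}

\section{Complements of the curves}\label{sec:topology}

In this section $\Sigma$ contains the critical values of both $f$ and $g$. For a
root of unity $\zeta\neq1$, let $\cL_\zeta$ be the local system $h^*K_{\zeta,0}$
on $U$, and put $m_\zeta(f,g)=\dim\Ho^1(U,\cL_\zeta)$. Complex conjugation gives
$m_\zeta=m_{\bar\zeta}$.

\subsection{Introducing the invariants}\label{sec:invariants}

As $z$ moves in $\Omega$, the set $g^{-1}(z)$ defines a braid monodromy
$\beta:\pi\to\Br_e$. For large $z$ this set is close to a regular polygon. So
$\delta=\beta(c)$ is the rotation through $2\pi/e$, and $\delta^e$ is the full
twist, which is central.

Let $H_f\leq\pi$ be the stabilizer of a point in a fiber of $f$. The projection of
$C(f,g)$ to the $x$-line is finite, and its braid monodromy group is $\beta(H_f)$.
The Zariski--van Kampen theorem (see \cite[Chapter 4]{Dim92}) therefore gives
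\begin{equation}\label{eq:zvk}
\pi_1(U)\cong F_e\big/\bigl\langle\!\bigl\langle\,\gamma^{-1}\,\tau(\gamma)
\ :\ \gamma\in F_e,\ \tau\in\beta(H_f)\,\bigr\rangle\!\bigr\rangle,
\end{equation}
where $F_e$ is the free group on $e$ meridians, with the Artin action of $\Br_e$.

\begin{lemma}\label{lem:multiplicity}
The roots of $\Delta_{f,g}$ are roots of unity. The multiplicity of $1$ is $r-1$,
and the multiplicity of $\zeta\neq1$ is $m_\zeta(f,g)$.
\end{lemma}

\begin{proof}
This is the argument of \cite{Lib82}. Since $c^d\in H_f$, the presentation
\eqref{eq:zvk} exhibits $\pi_1(U)$ as a quotient of $\pi_1(U(x^d,y^e))$, with
meridians mapping to meridians. The infinite cyclic cover of $U(x^d,y^e)$ is
homotopy equivalent to a Milnor fiber whose monodromy has finite order. So $\Ho_1$
of the infinite cyclic cover of $U$ is finite dimensional, and the deck
transformation acts on it with finite order. The multiplicities now follow from
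the Wang sequence and the equality $\dim\Ho_1(U)=r$.
\end{proof}

We bound these multiplicities from below in two standard ways. The second is the
link between roots of order $6$ and elliptic pencils studied in \cite{CL14}.

\begin{lemma}\label{lem:pullback}
Let $\Phi:U(f,g)\to U(f_0,g_0)$ be a dominant morphism that pulls back
$f_0(x)-g_0(y)$ to $h$. Then $m_\zeta(f,g)\geq m_\zeta(f_0,g_0)$.
\end{lemma}

\begin{proof}
The image of the induced map on fundamental groups has finite index. Inflation,
and restriction to a subgroup of finite index, are both injective on $\Ho^1$.
\end{proof}

\begin{lemma}\label{lem:elliptic}
Let $\widetilde U\to U$ be the cyclic cover $w^6=h$, and let $\zeta$ have order
$6$. An identity $S^6h=A^2+B^3$ between nonzero polynomials in $x$ and $y$
determines a nonzero class
\[ \frac{(Sw)^3}{A}\,d\Bigl(\frac{B}{(Sw)^2}\Bigr)\in\Ho^1(\widetilde U), \]
which the deck transformation $w\mapsto\zeta w$ multiplies by $\zeta$. This
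eigenspace has dimension $m_\zeta(f,g)$.
\end{lemma}

\begin{proof}
The functions $\xi=A/(Sw)^3$ and $\eta=B/(Sw)^2$ define a rational map from
$\widetilde U$ to the elliptic curve $\xi^2+\eta^3=1$. It is nonconstant because
$h$ is reduced. It extends to a morphism on any smooth compactification of
$\widetilde U$. So $d\eta/\xi$ pulls back to a nonzero holomorphic form there, and
the class of such a form stays nonzero on every Zariski open subset. The
eigenspaces of $\Ho^1(\widetilde U)$ for $\zeta^{\pm1}$ are the spaces
$\Ho^1(U,\cL_{\zeta^{\pm1}})$ in some order, and these have the same dimension.
\end{proof}

\subsection{Cohomology of the complement}\label{sec:cohomology}

The next theorem connects the topology of $U$ with the results of
\S\ref{sec:monodromy}.

\begin{theorem}[\textbf{Twisted cohomology}]\label{thm:cohomology}
The number $m_\zeta(f,g)$ is the number of pairs $(V,W)$, where $V$ is a
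constituent of $f$ and $W$ is a constituent of $g$, such that
$V\cong\MC_\zeta(W)$.
\end{theorem}

\begin{proof}
By Poincar\'e duality, $m_\zeta=\dim\Ho_c^3(U,\cL_\zeta)$. Let $\cK$ be the
pullback of $K_{\zeta,0}$ to $\Conf_2(\C)$ along $(z,w)\mapsto z-w$. The map
$f\times g$ is finite, and $\cL_\zeta=(f\times g)^*\cK$. Hence
\[ \Ho_c^3(U,\cL_\zeta)=\bigoplus_{V,W}\Ho_c^3\bigl(\Conf_2(\C),\cF_{V,W}\bigr),
\qquad\cF_{V,W}=(\overline V\boxtimes\overline W)\otimes\cK, \]
where $V$ and $W$ run over all irreducible summands of $f_*\C$ and $g_*\C$.

If $V$ is trivial, use the coordinates $(z-w,w)$ to identify $\Conf_2(\C)$ with
$\C^\times\times\C$. Then $\cF_{V,W}=K_{\zeta,0}\boxtimes\overline W$, which has
no compactly supported cohomology by the K\"unneth formula. The same holds if $W$
is trivial. So assume that both are constituents.

Consider the Leray spectral sequence with compact supports for
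$(z,w)\mapsto z$. It has $E_2^{ij}=\Ho_c^i(\C,\overline V\otimes\cH^j)$, where
$\cH^j$ is a constructible sheaf, locally constant on $\Omega$, with stalks
\[ \cH^j_z=\Ho_c^j\bigl(\C\setminus\{z\},\overline W\otimes K_{\zeta,z}\bigr). \]
The stalk $\cH^2_z$ is the space of coinvariants of $W\otimes K_{\zeta,z}$. So
$\cH^2=0$ unless $W=K_{\zeta^{-1},\alpha}$ for some $\alpha$, in which case
$\cH^2$ is supported at $\alpha$. In particular $E_2^{12}=0$. The only other term
of total degree $3$ is $E_2^{21}$, the space of $\pi$-coinvariants of
$V\otimes\cH^1|_\Omega$.

For $z\in\Omega$, the sheaf $j_*(W\otimes K_{\zeta,z})$ has zero stalk at $z$. So
$\cH^1_z$ surjects onto $\MC_\zeta(W)_z$, and the kernel is a quotient of the
stalk of this sheaf at infinity. Near infinity $K_{\zeta,z}$ is canonically
independent of $z$, so these kernels form a constant local system. Since $V$ has
no coinvariants and taking coinvariants is right exact,
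\[ E_2^{21}\cong\bigl(V\otimes\MC_\zeta(W)\bigr)_\pi. \]

If $W=K_{\zeta^{-1},\alpha}$, this space is zero. Otherwise $\cH^2=0$, so it
survives to $E_\infty$. As $\MC_\zeta(W)$ is then irreducible, the space has
dimension $1$ if $V^\vee\cong\MC_\zeta(W)$ and is zero if not. Duality permutes
the constituents of $f$, and the theorem follows.
\end{proof}

\subsection{More examples}\label{sec:moreexamples}

We return to the pairs of \S\ref{sec:examples} and produce the roots that Theorem
\ref{thm:pairs} leaves room for.

\begin{example}[\textbf{Conic pairs}]\label{ex:conic2}
We have the identity
\[ 1-(1-X)^2-(1-Y)^2=2XY-(1-X-Y)^2. \]
With $X=P(x)^m$ and $Y=Q(y)^m$, it shows that $(PQ,\,1-P^m-Q^m)$ is a dominant
morphism from $U$ to $U(2x^m,y^2)$. By Lemma \ref{lem:pullback}, $D_{2,m}$ divides
$\Delta_{f,g}$.

For $P=x$ and $Q=y$, the curve is a Kummer cover of a conic tangent to both axes.
Covers of this kind are a known source of curves with nonabelian group; see
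\cite{Cog99,Ulu01}.
\end{example}

\begin{example}[\textbf{Cubic pairs}]\label{ex:cubic2}
Take $P=x$ and $Q=y$, so that $h=\frac14X(X-3)^2-(1+Y)^3$ with $X=x^6$ and
$Y=y^3$. This is already a square plus a cube, so Lemma \ref{lem:elliptic} applies
with $S=1$.

There is a second identity. Put $u=X-1$ and
\[ A=u^3+\tfrac32u(u+3)Y+3uY^2-Y^3,\qquad B=u^2+(u+3)Y+Y^2. \]
Expanding in powers of $Y$ gives
\[ A^2-B^3=(u+1)\bigl(\tfrac94u^2(u-3)Y^2-27Y^3-27Y^4-9Y^5\bigr)=9XY^2h. \]
Since $XY^2=(xy)^6$, Lemma \ref{lem:elliptic} applies again, with $S$ a constant
multiple of $xy$.

Multiplying $y$ by a primitive cube root of unity fixes the first class and
multiplies the second by that root. So the two classes are independent, and
$(t^2-t+1)^2$ divides $\Delta_{f,g}$. By Lemma \ref{lem:pullback}, the same holds
for all $P$ and $Q$.
\end{example}

\begin{example}[\textbf{Quartic pairs}]\label{ex:quartic2}
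Take $\theta'=\theta$, $P=x$ and $Q=y$, so that $h=1-R(X)-R(Y)$ with
$X=\theta+x^6$ and $Y=\theta+y^6$. Let $\iota=1/\theta$, so that
$\iota^2+2\iota+3=0$. In terms of $u=X+Y$ and $v=XY$,
\begin{align*}
\iota^2(xy)^6&=1-\iota u+\iota^2v,\\
h&=(1-u)^2(1-\iota u)(1-\bar\iota u)+12u(1-u)v+6v^2.
\end{align*}
Put $N=(1-u)(1-\iota u)$, $\lambda=\iota^2/(9(\iota+1))$ and $\kappa=3(\iota-1)$.
We claim that
\[ \iota^2(xy)^6h=\lambda\bigl(N-3(\iota+1)v\bigr)^3
+\kappa^{-1}\bigl(\iota(\iota-u)N+\kappa(1+\iota u)v\bigr)^2. \]
Both sides are cubic in $v$, with leading coefficient $6\iota^2$ because
$(\iota+1)^2=-2$. After removing the factors $N^2$ and $N$ from the coefficients
of $v^0$ and $v^1$, the remaining comparisons are
\begin{align*}
1-\bar\iota u&=\lambda N+\kappa^{-1}\iota^2(\iota-u)^2,\\
12u+\iota^2(1-u)(1-\bar\iota u)&=-\iota^2N+2\iota(\iota-u)(1+\iota u),\\
6(1-\iota u)+12\iota^2u(1-u)&=3(\iota+1)\iota^2N+\kappa(1+\iota u)^2.
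\end{align*}
These are identities between quadratics in $u$, and each follows from
$\iota^2=-2\iota-3$.

By Lemma \ref{lem:elliptic}, $t^2-t+1$ divides $\Delta_{f,g}$. By Lemma
\ref{lem:pullback}, the same holds for all $P$ and $Q$.
\end{example}

\subsection{Alexander polynomial}\label{sec:alexander}

\begin{proof}[Proof of Theorem \ref{thm:alexander}]
By Lemma \ref{lem:multiplicity} and Theorem \ref{thm:cohomology}, we must count,
for each root of unity $\zeta\neq1$, the pairs of constituents with
$V\cong\MC_\zeta(W)$.

First consider rank one. By Lemma \ref{lem:basic}\eqref{it:kummer}, these pairs
are $V=K_{\zeta\eta,\alpha}$ and $W=K_{\eta,\alpha}$ with $\zeta\eta\in\mu_a'$ and
$\eta\in\mu_b'$. Together they contribute the factor $D_{a,b}$.

Next consider a pair of higher rank. By Theorem \ref{thm:pairs}, it exists only if
$(f,g)$ is, after normalization, one of the pairs of \S\ref{sec:examples}. The
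numbers $a(f)$ and $a(g)$ tell us which row of the table applies and, in rank $3$,
which of $f$ and $g$ plays which role. Now $\phi$ is the unique left factor of $f$
of its degree. The point $p$ is the unique value for which $f_1-p$ is a proper
power, and $\chi$ is determined by $\zeta$. So $V$ is determined by $f$, $g$ and
$\zeta$, and likewise $W$. Thus there is at most one pair of higher rank for each
$\zeta$. We go through the three families.

For a conic pair, $D_{a,b}=1$. A pair of rank two requires $\zeta\neq\pm1$, and
the order of $-\zeta$ must divide the largest admissible $m$. So $D$ divides
$D_{2,m}$, and equality follows from Example \ref{ex:conic2}.

For a cubic pair, $D_{a,b}=D_{2,3}=t^2-t+1$. So $D$ divides $(t^2-t+1)^2$, and
equality follows from Example \ref{ex:cubic2}.

For a quartic pair, $D_{a,b}=1$, so $D$ divides $t^2-t+1$. If $\theta=\theta'$,
equality follows from Example \ref{ex:quartic2}. In that case the only possible
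pair must occur. So for either root $\theta'$ and either $\zeta$ of order $6$,
\[ \MC_\zeta(\psi_*K_{\zeta,\theta'})\cong\phi_*K_{\zeta^{-1},\theta'}. \]
If $\theta\neq\theta'$, Lemma \ref{lem:distinct} shows that this system is not
isomorphic to $\phi_*K_{\zeta^{-1},\theta}$. Then no pair of higher rank exists,
and $D=D_{a,b}=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
The cubic $X(X-3)^2=4(1+Y)^3$ is irreducible, because its left side is not a cube.
On its normalization, $X$ has simple poles, so the cover $x^6=X$ is connected.
This cover is unramified over the point $(4,0)$. There $Y$ has a simple zero, so
the cover $y^3=Y$ is totally ramified. Hence the curve in (1) is irreducible. Its
group has infinite cyclic abelianization, so the Alexander polynomial is an
invariant of the group. That polynomial is $(t^2-t+1)^2$, whereas the Alexander
polynomial of a cyclic group or a torus knot group has no repeated root.

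For (2), the projective quartic $R(X)+R(Y)=1$ is smooth at infinity, and its only
singular points are the cusps $(0,1)$ and $(1,0)$. Two components would meet at a
point with several branches, so the quartic is irreducible. The function
$X-\theta$ has a simple zero at $(\theta,4/3)$, where $Y\neq\theta'$. Likewise
$Y-\theta'$ has a simple zero at $(4/3,\theta')$, where $X\neq\theta$. As before,
both curves of degree $24$ are irreducible.

Both curves are transverse to the line at infinity. Passing from one to the other
replaces $g$ by its complex conjugate, which has the same ramification indices
over its critical values $0$ and $1$. A singular point formed by critical points
of indices $k$ and $l$ has the local equation $x^k=y^l$, so the two curves have
the same singularities. Their Alexander polynomials were computed in the preceding
proof.
\end{proof}

\subsection{Fundamental group}\label{sec:group}

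Fried \cite{Fri73} showed that one may pass to suitable left factors of $f$ and
$g$ without changing the number of components of $C(f,g)$. A similar argument,
with braids in place of permutations, preserves the whole group.

\begin{proposition}[\textbf{Reduction to left factors}]\label{prop:reduction}
Consider the pairs of left factors $f_0$ of $f$ and $g_0$ of $g$ for which there
is an isomorphism $\pi_1(U(f,g))\cong\pi_1(U(f_0,g_0))$ compatible with the maps
to $\pi_1(\C^\times)$. Choose one for which $\deg f_0+\deg g_0$ is least. Then,
after translating the variables,
\[ f_0=\phi(x^k)\quad\text{and}\quad g_0=\psi(y^l),\qquad\text{where }
\deg\phi=\deg\psi=\gcd(\deg f_0,\deg g_0). \]
Moreover, $f_0$ and $g_0$ have the same critical values.
\end{proposition}

\begin{proof}
Let $\beta$ be the braid monodromy of $g_0$, and put $d_0=\deg f_0$ and
$e_0=\deg g_0$. The subgroup $H_{f_0}\cdot\ker\beta$ of $\pi$ corresponds to a
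left factor of $f_0$, and it has the same image under $\beta$ as $H_{f_0}$. By
\eqref{eq:zvk}, replacing $f_0$ by this left factor does not change the group. By
minimality, $\ker\beta\subseteq H_{f_0}$. Being normal, $\ker\beta$ then acts
trivially on the fiber of $f_0$.

A loop around a regular value of $g_0$ lies in $\ker\beta$. So every critical
value of $f_0$ is a critical value of $g_0$.

Next, $\beta(c^{e_0})$ is central, so $c^{e_0}$ commutes with the monodromy group
of $f_0$. It therefore defines a deck transformation of $f_0$, of order
$k=d_0/\gcd(d_0,e_0)$. This is a rotation of $\C$. Taking its center as the
origin, we get $f_0=\phi(x^k)$. The assertions about $g_0$ follow by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:group}]
Take $f_0$ and $g_0$ as in Proposition \ref{prop:reduction}.

If $d$ and $e$ are coprime, then $\phi$ and $\psi$ are linear. Since the critical
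values agree, we may choose the variables so that $f_0=\alpha+x^k$ and
$g_0=\alpha+y^l$. Thus $\pi_1(U)$ is the torus knot group
$\langle s,t\mid s^k=t^l\rangle$. The exceptional pairs of Theorem
\ref{thm:alexander} do not have coprime degrees, so $D_{k,l}=D_{a,b}$. Comparing
degrees gives $(k-1)(l-1)=(a-1)(b-1)$. If this number is zero, both groups are
infinite cyclic. Otherwise $k$ divides $a$ and $l$ divides $b$, so $(k,l)=(a,b)$.
This proves (1).

In (2), the left factor $f_0$ has degree $1$ or $d$. Suppose that it has degree
$d$. Then $k>1$ because $d$ does not divide $e$, and so $\phi$ is linear because
$f$ is indecomposable. But then $f$ has only one critical value. Hence $f_0$ is
linear, and $U(f_0,g_0)\cong\C^\times\times\C$.
\end{proof}

Proposition \ref{prop:reduction} says little when $d=e$, and Theorem
\ref{thm:alexander} sees only the rational abelianization of the commutator
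subgroup of an irreducible curve's group. So our methods leave the following open.

\begin{question}
Suppose that $C(f,g)$ is irreducible and that $\Delta_{f,g}=1$. Must
$\pi_1(U(f,g))$ be cyclic?
\end{question}

\end{document}
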